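\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cov}{\operatorname{cov}}

\title{\textbf{On the distribution of the error term\\ in the Atkinson formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Meurman (1993, 1994) found that the error term $E_\sigma(T)$ in the mean square of $\zeta(\sigma+it)$ changes its nature on the line $\sigma=\frac34$, where its variance grows like $\log T$. We prove that it obeys a central limit theorem on that line and on the reflected line $\sigma=\frac14$, and that $E_{3/4}$ changes sign at least $T^{1-\delta}$ times in $[T,2T]$. The main step is to remove the factor $N^\varepsilon$ from the four-variable spacing theorem of Robert and Sargos (2006), for every exponent for which this is possible. Our tools are Poisson summation and the geometry of numbers.
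\end{abstract}

\section{Introduction}

The mean square of $\zeta(s)$ along a vertical line has been known asymptotically for a century, and attention has long since moved to the error term. On the critical line it is defined by
\begin{equation}
\int_0^T|\zeta(\tfrac12+it)|^2dt=T\log T+(2\gamma-1-\log2\pi)T+E_{1/2}(T),
\end{equation}
and for $0<\sigma<1$, $\sigma\neq\frac12$, by
\begin{equation}
\int_0^T|\zeta(\sigma+it)|^2dt=\zeta(2\sigma)T+\frac{(2\pi)^{2\sigma-1}\zeta(2-2\sigma)}{2-2\sigma}T^{2-2\sigma}+E_\sigma(T).
\end{equation}
Atkinson bounded $E_{1/2}$ in \cite{Atk39} and expanded it in a Vorono\"i series in \cite{Atk49}. The expansion was carried to $\frac12<\sigma<1$ by Matsumoto and Meurman \cite{Mat89,MM93}. Dona and Zuniga Alterman \cite{DZ21} gave explicit bounds for $\frac14\leq\sigma\leq\frac34$, and Simoni\v{c} and Starichkova \cite{SS21} lowered the explicit exponent on the critical line.

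These pointwise bounds lie well above the typical size of $E_\sigma$, which has three regimes (see the survey \cite{Mat00}). The integral $\int_2^TE_\sigma(t)^2dt$ has order $T^{5/2-2\sigma}$ for $\frac12\leq\sigma<\frac34$, and is $O(T)$ for $\frac34<\sigma<1$. On the dividing line it is asymptotic to $c_0T\log T$ \cite{MM94}, where
\[
c_0=\frac{\zeta(3/2)^2\zeta(2)}{\zeta(3)}.
\]

In the first regime a bounded number of terms of Atkinson's series carries almost all the variance. This is how Heath-Brown \cite{HB92} showed that $t^{-1/4}E_{1/2}(t)$ has a limiting distribution, which is not Gaussian; see \cite{Lam24} for its tails. At $\sigma=\frac34$ this approach breaks down. The variance is shared equally by $\asymp\log T$ dyadic ranges of the series, almost all of polynomial length, and the high moments of such sums are out of reach. Lau studied the mean of $E_\sigma$ for $\sigma\geq\frac34$ in \cite{Lau06}, and the distribution in the analogous divisor problem in \cite{Lau01}. As far as we know, no limit law has been obtained for $E_{3/4}$.

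We write $e(x)=e^{2\pi ix}$ and use $\ll$ and $\asymp$ in the usual way. The letter $A$ is an arbitrarily large fixed number, and $C$ is a constant that may change from line to line. Our main result is the following.

\begin{theorem}\label{th:main}
For every real $y$,
\[
\lim_{T\to\infty}\frac1T\operatorname{meas}\left\{t\in[T,2T]:\frac{E_{3/4}(t)}{\sqrt{c_0\log T}}\leq y\right\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-u^2/2}du.
\]
The same holds with $\sqrt{2\pi/t}\,E_{1/4}(t)$ in place of $E_{3/4}(t)$. Moreover, for every $\delta>0$ and all large $T$, the function $E_{3/4}$ changes sign at least $T^{1-\delta}$ times in $[T,2T]$.
\end{theorem}

The proof rests on a counting theorem. Put
\[
\Phi(x)=x_1^\alpha+x_2^\alpha-x_3^\alpha-x_4^\alpha,
\]
and let $\N_\alpha(N,\delta)$ be the number of integer points $x\in(N,2N]^4$ with $|\Phi(x)|\leq\delta N^\alpha$. Robert and Sargos \cite[Thm.~2]{RS06} proved that $\N_\alpha(N,\delta)\ll N^{2+\varepsilon}+\delta N^{4+\varepsilon}$ for $\alpha\neq0,1$. Their bound is a standard tool for exponential sums and for moments of error terms, but it is too weak here: our argument could not absorb even a factor $\log N$.

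\begin{theorem}\label{th:spacing}
Let $\alpha\in\mathbb R\setminus\{0,1,2\}$. For all $N\geq1$ and $\delta>0$,
\[
\N_\alpha(N,\delta)\ll_\alpha N^2+\delta N^4.
\]
\end{theorem}

This is the true order for $\delta\leq1$. The exponent $2$ has to be excluded, since $x_1^2+x_2^2=x_3^2+x_4^2$ has $\asymp N^2\log N$ solutions in the box.

\subsection{Strategy and layout}

We cut $E_{3/4}$ into pieces of dyadic frequency. Each piece has two expansions, related by Poisson summation, and the shorter one has $O(T^{1/3})$ terms. Its fourth moment is then a spacing problem for $1/n$ or $\sqrt n$, and Theorem~\ref{th:spacing} shows that this moment is bounded. A refinement of the theorem shows that local averages of the square of a piece are nearly constant. We conclude by Lindeberg's method with separated blocks, as is customary for lacunary series since Salem and Zygmund \cite{SZ47}.

For Theorem~\ref{th:spacing} we start from the duality of Robert and Sargos, which also drives Huang's work on rational points near hypersurfaces \cite{Hua20}. One step of it costs a constant factor, but leads to an inequality of higher precision. The new point is that higher precision reduces the number of solutions by a factor large enough to repay that cost. Locally, our inequality is an Oppenheim problem for a form of signature $(2,2)$. As in the work of Eskin, Margulis and Mozes \cite{EMM98,EMM05}, the obstruction comes from rational planes that are nearly isotropic. We control them by showing that a line with high contact to the surface $\Phi=0$ must be close to one of the two trivial lines.

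In \S\ref{sec:tools} we collect the known results that we need. In \S\ref{sec:main} we state three propositions, deduce Theorem~\ref{th:main}, and then prove each proposition in its own subsection; Theorem~\ref{th:spacing} is proved in \S\ref{sec:spacing}. We comment on the limits of the method in \S\ref{sec:further}.

\section{Bounds on integrals and lattices}\label{sec:tools}

We begin with the usual link between spacing problems and moments.

\begin{lemma}\label{le:fejer}
Let $(\omega_n)_{n\in\mathcal S}$ be finitely many real numbers and $X>0$. Let $\N$ count the quadruples with $|\omega_{n_1}+\omega_{n_2}-\omega_{n_3}-\omega_{n_4}|\leq1/X$. If $|b_n|\leq1$, then
\[
\frac1X\int_{-X}^X\Big|\sum_{n\in\mathcal S}b_ne(t\omega_n)\Big|^4dt\ll\N\ll\frac1X\int_{-X}^X\Big|\sum_{n\in\mathcal S}e(t\omega_n)\Big|^4dt.
\]
The last sum may be replaced by a longer one with nonnegative weights that are at least $1$ on $\mathcal S$.
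\end{lemma}

\begin{proof}
For the first bound, insert the weight $(\sin(\pi t/2X)/(\pi t/2X))^2$ and expand. For the second, insert $\max(0,1-2|t|/X)$, whose Fourier transform is nonnegative, and is $\gg X$ on $[-1/X,1/X]$.
\end{proof}

Enlarging the range of integration, and splitting the sum dyadically, we obtain the following.

\begin{corollary}\label{co:fejer}
For $C\geq1$ we have $\N_\alpha(N,C\delta)\ll C\,\N_\alpha(N,\delta)$. The number of integer points $x\in[N/C,CN]^4$ with $|\Phi(x)|\leq C\delta N^\alpha$ is $\ll_{\alpha,C}\max\N_\alpha(N',\delta)$, the maximum being over $N'\geq\frac12$ with $N/2C\leq N'\leq CN$.
\end{corollary}

\begin{lemma}[\textbf{Stationary phase} {\cite[\S7.7]{Hor83}}]\label{le:phase}
Let $a$ be supported in a fixed compact interval. Suppose that $a$ and the real function $\varphi$ have bounded derivatives of all orders on a fixed larger open interval, and let $Y\geq1$. If $|\varphi'|\gg1$ on the support of $a$, then $\int ae^{iY\varphi}\ll Y^{-A}$. If $|\varphi''|\gg1$ on the larger interval, then
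\[
\int ae^{iY\varphi}=\sum_{\varphi'(x)=0}a(x)\sqrt{\frac{2\pi}{Y|\varphi''(x)|}}\,e^{iY\varphi(x)+\frac{i\pi}4\operatorname{sgn}\varphi''(x)}+O(Y^{-3/2}).
\]
\end{lemma}

We also use van der Corput's elementary sublevel estimate: if $r\geq1$ and $|g^{(r)}|\geq1$ on an interval, then $|g|\leq\eta$ on a part of it of measure $O_r(\eta^{1/r})$.

For a Euclidean norm on $\mathbb R^4$ and a rational plane $L$, let $\cov(L)$ be the covolume of $L\cap\mathbb Z^4$ in $L$.

\begin{lemma}[\textbf{Reduced bases}]\label{le:basis}
For every Euclidean norm on $\mathbb R^4$, there is a basis $b_1,\dots,b_4$ of $\mathbb Z^4$ such that the numbers $\lambda_i=\|b_i\|$ are nondecreasing and
\[
\Big\|\sum z_ib_i\Big\|\asymp\max_i|z_i|\lambda_i\qquad(z_i\in\mathbb R),
\]
with absolute constants. Let $P$ be the number of integer points of norm at most $1$. Then:
\begin{enumerate}
\item[(i)] $P\asymp\prod_i\max(1,1/\lambda_i)$, and $O_C(P)$ integer points have norm at most $C$;
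\item[(ii)] every rational plane has $\cov(L)\gg\lambda_1\lambda_2\gg1/P$;
\item[(iii)] for $Y\geq1$, only $O(Y^6)$ rational planes have $\cov(L)\leq Y/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis is given by Minkowski's reduction theory \cite{Cas59}, and (i) follows from it. For (ii) and (iii), expand the Pl\"ucker vector of $L$ in the six vectors $b_i\wedge b_j$.
\end{proof}

The one earlier result on $E_{3/4}$ that we use is the following.

\begin{theorem}[\textbf{Matsumoto and Meurman} \cite{MM94}]\label{th:MM}
We have
\[
\int_2^TE_{3/4}(t)^2dt=c_0T\log T+O(T\sqrt{\log T}).
\]
\end{theorem}

\section{The error term on the line $\frac34+i\mathbb R$}\label{sec:main}

Write $E=E_{3/4}$, extended by $0$ to $t\leq0$. Let $\E$ denote the average over $t\in[T,2T]$, and put $\|G\|_p^p=T^{-1}\int_{T/2}^{3T}|G|^p$. Fix $0<\varepsilon<\frac1{100}$ and an integer $H\geq1$. Implied constants may depend on both, and $o(1)$ refers to $T\to\infty$.

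Fix an even smooth function $\phi\geq0$, supported in $\frac12\leq|\xi|\leq2$, with $\sum_{j\in\mathbb Z}\phi(2^j\xi)=1$ for $\xi\neq0$. Let $\J$ be the set of integers $j$ for which $2^j$ lies in one of the ranges
\[
\text{(I)}\quad[T^\varepsilon,T^{1/3-\varepsilon}],\qquad\qquad\text{(II)}\quad[T^{1/3+\varepsilon},T^{1/2-\varepsilon}].
\]
For $j\in\J$ and $h\geq1$ we define
\begin{equation}\label{eq:pieces}
X_{j,h}(t)=2\sum_{n\geq1}\frac{\phi(2^j\xi)\sin(t\xi)}{(n(n+h))^{3/4}\xi},\quad\xi=\log\Big(1+\frac hn\Big);\qquad X_j=\sum_{h\leq H}X_{j,h}.
\end{equation}
Thus $X_j$ is a trigonometric polynomial with frequencies $2^{-j-1}\leq|\xi|\leq2^{-j+1}$. We also put
\[
c_H=\sum_{h,h'\leq H}\frac{(h,h')}{(hh')^{3/2}},\qquad v_{ij}=2c_H\int_0^\infty\phi(2^i\xi)\phi(2^j\xi)\frac{d\xi}\xi.
\]
Then $c_H\to c_0$ as $H\to\infty$. Moreover $v_{ij}=0$ for $|i-j|\geq2$, and $\sum_{j\in\mathbb Z}v_{ij}=2c_H\log2$.

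The first proposition says that these pieces account for almost all of $E$.

\begin{proposition}\label{pr:pieces}
Uniformly for $i,j\in\J$ we have $\E X_iX_j=v_{ij}+o(1)$, with an error $O(T^{-\varepsilon/2})$ if $|i-j|\geq2$. Furthermore
\[
\E\Big(E-\sum_{j\in\J}X_j\Big)^2\leq(\mathfrak e(\varepsilon,H)+o(1))\log T,
\]
where $\mathfrak e(\varepsilon,H)\to0$ as $\varepsilon\to0$ and $H\to\infty$.
\end{proposition}

The second refines Theorem~\ref{th:spacing}. We call $x$ \emph{trivial} if $(x_3,x_4)$ is a permutation of $(x_1,x_2)$.

\begin{proposition}\label{pr:spacing}
Fix $\alpha\notin\{0,1,2\}$ and $\Lambda\geq2$. Let $B\geq1$, $N\geq B^{100}$ and $\kappa\geq1/N$. The number of nontrivial integer points $x\in[N,\Lambda N]^4$ with
\begin{equation}\label{eq:precise}
|\Phi(x)|\leq B^{-100}N^{\alpha-2},\qquad|x_1-x_3|\leq\kappa N
\end{equation}
is $\ll_{\alpha,\Lambda}(\kappa B^4+B^{-1})N^2$.
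\end{proposition}

For the third, fix an even real Schwartz function $\psi$ whose transform $\widehat\psi(\xi)=\int\psi(u)e^{-iu\xi}du$ is supported in $[-1,1]$ and has $\widehat\psi(0)=1$. Define the local average
\[
\mathcal A_\ell G(t)=\int G(t+\ell u)\psi(u)\,du.
\]
It annihilates every frequency greater than $1/\ell$ in absolute value.

\begin{proposition}\label{pr:moments}
Uniformly for $j\in\J$ we have $\|X_j\|_4\ll1$. If $i,j\in\J$ and $\log T\leq\ell/2^j\leq T^{\varepsilon/2}$, then uniformly
\[
\|\mathcal A_\ell(X_iX_j)-v_{ij}\|_2=o(1).
\]
For $|i-j|\geq3$ the left side is zero.
\end{proposition}

These are proved in \S\ref{sec:pieces}, \S\ref{sec:spacing} and \S\ref{sec:moments}. We first combine them. Let $Z$ be supported in $[T,2T]$ with $|Z|\leq1$, let $|G|\leq T^C$, and let $\ell\leq T^{1/2}$. Since $\mathcal A_\ell$ is self-adjoint,
\begin{equation}\label{eq:adjoint}
\E(ZG)=\E(Z\mathcal A_\ell G)+O\big(\|Z-\mathcal A_\ell Z\|_2\|G\|_2+T^{-A}\big).
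\end{equation}

\begin{theorem}\label{th:partial}
Fix $\varepsilon\leq\vartheta\leq\frac14$, and let $S_\vartheta$ be the sum of $X_j$ over $j\in\J$ with $2^j\geq T^\vartheta$. For $t$ uniform in $[T,2T]$, the variable $S_\vartheta/\sqrt{\log T}$ converges in law to a centred Gaussian of variance $c_H(1-2\vartheta-6\varepsilon)$.
\end{theorem}

\begin{proof}
Put $p=\lfloor(\log T)^{1/5}\rfloor$ and $g=\lfloor(\log T)^{1/10}\rfloor$. Within each range, group the indices into blocks of $p$ consecutive integers separated by gaps of length $g$. This leaves out $o(\log T)$ indices, whose sum has mean square $o(\log T)$ by Proposition~\ref{pr:pieces}.

Let $Y_1,\dots,Y_n$ be the block sums divided by $\sqrt{\log T}$, in decreasing order of $j$, so that the slowest comes first. The sum of $v_{ij}$ over a block is $V=2c_Hp\log2+O(1)$, and $nV/\log T\to c_H(1-2\vartheta-6\varepsilon)$. Fix a real $z$ and put
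\[
Z_r=\mathbf 1_{[T,2T]}\exp\big(iz(Y_1+\dots+Y_{r-1})\big).
\]

Let $j_r$ be the largest index in the $r$-th block, and take $\ell=2^{j_r+g/2}$. The derivative $X_j'$ is the convolution of $X_j$ with a Schwartz kernel of width $2^j$ and $L^1$ norm $O(2^{-j})$. Hence it has mean square $O(4^{-j})$ near $[T,2T]$. All indices occurring in $Z_r$ exceed $j_r+g$, so $\|Z_r-\mathcal A_\ell Z_r\|_2\ll2^{-g/2}$.

On the other hand $\mathcal A_\ell Y_r=0$, and Proposition~\ref{pr:moments} gives
\[
\|Y_r\|_4\ll\frac p{\sqrt{\log T}},\qquad\Big\|\mathcal A_\ell(Y_r^2)-\frac V{\log T}\Big\|_2=o\Big(\frac p{\log T}\Big).
\]
Expand $e^{izY_r}$ to second order and apply \eqref{eq:adjoint} with $G=Y_r$ and $G=Y_r^2$. The cubic remainder has mean $O(p^3(\log T)^{-3/2})=o(p/\log T)$. Therefore, uniformly in $r$,
\[
\E Z_{r+1}=\Big(1-\frac{z^2V}{2\log T}\Big)\E Z_r+o\Big(\frac p{\log T}\Big).
\]
As $np\ll\log T$, iteration gives the Gaussian characteristic function.
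\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\vartheta=\varepsilon$ in Theorem~\ref{th:partial} and use Proposition~\ref{pr:pieces}. Letting $T\to\infty$, and then $\varepsilon\to0$ and $H\to\infty$, gives the limit law for $E$.

For the line $\frac14$, the functional equation and Stirling's formula give
\[
|\zeta(\tfrac14+it)|^2=(t/2\pi)^{1/2}(1+O(1/t))|\zeta(\tfrac34+it)|^2.
\]
Integrating by parts, we find
\[
E_{1/4}(t)=\sqrt{\frac t{2\pi}}E(t)-\frac1{2\sqrt{2\pi}}\int_1^t\frac{E(u)}{\sqrt u}du+O(\sqrt t).
\]
For $t\in[T,2T]$, apply \eqref{eq:adjoint} with $Z=\mathbf 1_{[T,t]}$ and $\ell=T^{1/2}$. It gives $\E(ZX_j)\ll T^{-1/4}$, so Proposition~\ref{pr:pieces} shows that $\int_T^tE=o(T\sqrt{\log T})$ uniformly. Summing dyadically, the integral in the display is $o(\sqrt{t\log t})$. The second claim follows.

Finally, fix $0<\vartheta\leq\frac14$ and take $\varepsilon<\vartheta$. Suppose that, along a sequence $T\to\infty$, the function $E$ has at most $T^{1-2\vartheta}$ sign changes in $[T,2T]$. Take $Z=\mathbf 1_{[T,2T]}\operatorname{sgn}E$ and $\ell=T^{3\vartheta/2}$. Then $\|Z-\mathcal A_\ell Z\|_2\ll T^{-\vartheta/4}$, so $\E(ZX_j)\ll T^{-\vartheta/4}$ whenever $2^j<T^\vartheta$. Hence
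\[
\E|E|=\E(ZE)\leq\E|S_\vartheta|+\big(\mathfrak e(\varepsilon,H)^{1/2}+o(1)\big)\sqrt{\log T}.
\]
After division by $\sqrt{\log T}$ the second moments are bounded, so the first absolute moments converge to their Gaussian values. We obtain
\[
\sqrt{2c_0/\pi}\leq\sqrt{2c_0(1-2\vartheta)/\pi}+\mathfrak e(\varepsilon,H)^{1/2},
\]
which is false for small $\varepsilon$ and large $H$.
\end{proof}

\subsection{The pieces $X_j$}\label{sec:pieces}

Here $j\in\J$ and $M=2^j$, and all pointwise formulas are uniform for $t\asymp T$. Let $\Psi_j$ be the Schwartz function with $\widehat\Psi_j(\xi)=\phi(2^j\xi)$.

\begin{lemma}\label{le:direct}
We have $E*\Psi_j(t)=\sum_{h\leq T}X_{j,h}(t)+O(T^{-A})$.
\end{lemma}

\begin{proof}
We have $E*\Psi_j=E'*K_j$, where $\widehat K_j(\xi)=\phi(2^j\xi)/i\xi$. This kernel has width $M\leq T^{1/2}$ and all its moments vanish. So the smooth main terms in $E'$ contribute $O(T^{-A})$, and only arguments $u\asymp T$ matter.

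Let $w$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Mellin inversion and a shift of the contour give
\[
\zeta(\tfrac34+iu)=\sum_nw(n/T^3)n^{-3/4-iu}+O(T^{-A})\qquad(u\asymp T).
\]
Expand the square of the modulus and convolve with $K_j$. The pairs $(n,n+h)$ and $(n+h,n)$ together give the summand in \eqref{eq:pieces}, multiplied by $w(n/T^3)w((n+h)/T^3)$. It vanishes unless $n\asymp hM$, so the extra factor is $1$ for $h\leq T$.

For $h>T$, the phase $t\xi$ has size $T/M\geq T^{1/2}$, and its derivative in $n$ is $\asymp T/hM^2\leq T^{-2\varepsilon}$. By Poisson summation and Lemma~\ref{le:phase}, these $h$ contribute $O(T^{-A})$.
\end{proof}

The second expansion is a smoothed form of the series in \cite{MM93}. Define
\[
\xi_k=2\operatorname{arsinh}\sqrt{\frac{\pi k}{2t}},\qquad f_k(t)=t\xi_k+\sqrt{2\pi kt+\pi^2k^2},\qquad\rho(\xi)=\frac{2\sinh(\xi/2)}{\xi\sqrt{\cosh(\xi/2)}}.
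\]
Then $f_k'=\xi_k$ and $\rho(0)=1$.

\begin{lemma}\label{le:dual}
Let $\mathcal H$ be a set of integers in $[1,T]$, and put $d_{\mathcal H}(k)=\sum_{h\mid k,\,h\in\mathcal H}h^{-1/2}$. Then
\[
\sum_{h\in\mathcal H}X_{j,h}(t)=\sqrt2\sum_{k\geq1}(-1)^k\frac{d_{\mathcal H}(k)}{\sqrt k}\rho(\xi_k)\phi(2^j\xi_k)\cos\Big(f_k(t)-\frac\pi4\Big)+O(T^{-1/2}).
\]
The sum is supported on $k\asymp T/M^2$.
\end{lemma}

\begin{proof}
Apply Poisson summation in $n$ and substitute $n=hy$. The zero frequency is negligible. The remaining ones give $\sum_kd_{\mathcal H}(k)I_k$, where
\[
I_k=4\int_0^\infty\frac{\phi(2^j\xi)}{(y(y+1))^{3/4}\xi}\sin(t\xi)\cos(2\pi ky)\,dy,\qquad\xi=\log\Big(1+\frac1y\Big).
\]
Here $y\asymp M$, and $I_k\ll(T/M+kM)^{-A}$ unless $k\asymp T/M^2$.

In that range, the phase $t\xi+2\pi ky$ is stationary where $y(y+1)=t/2\pi k$. At this point $\xi=\xi_k$, the phase equals $f_k(t)-\pi k$, and its second derivative is $t(2y+1)/(y(y+1))^2$. Lemma~\ref{le:phase} gives the stated term with an error $O(M^2T^{-3/2})$. Since $\sum_{k\leq x}d_{\mathcal H}(k)\ll x$, these errors add up to $O(T^{-1/2})$.
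\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pieces}]
Multiply the expansions of Lemma~\ref{le:dual} for $i$ and $j$, and integrate over an interval $[T_1,T_2]\subset[T,2T]$. Only $k\ll T^{1-2\varepsilon}$ occur. The functions $\xi_k\pm\xi_{k'}$ are monotone in $t$ and have size $|\sqrt k\pm\sqrt{k'}|/\sqrt T$. By the first derivative test, the oscillating terms contribute
\[
\ll\sqrt T\sum\frac{d_{\mathcal H}(k)d_{\mathcal H}(k')}{\sqrt{kk'}\,|\sqrt k\pm\sqrt{k'}|}\ll T^{1-\varepsilon/2}.
\]
What remains is the integral of
\begin{equation}\label{eq:diagonal}
\sum_k\frac{d_{\mathcal H}(k)^2}k\rho(\xi_k)^2\phi(2^i\xi_k)\phi(2^j\xi_k),
\end{equation}
which vanishes for $|i-j|\geq2$. We have
\[
\sum_{k\leq x}d_{\mathcal H}(k)^2=\sum_{h,h'\in\mathcal H}\frac1{\sqrt{hh'}}\Big\lfloor\frac x{[h,h']}\Big\rfloor,\qquad\xi_k\sim\sqrt{2\pi k/t}.
\]
For $\mathcal H=[1,H]$, partial summation shows that \eqref{eq:diagonal} is $v_{ij}+o(1)$. This proves the first claim.

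Put $\Psi=\sum_{j\in\J}\Psi_j$. The same computation with $\mathcal H=[1,T]$, together with Lemma~\ref{le:direct}, gives
\begin{equation}\label{eq:band}
\int_{T_1}^{T_2}(E*\Psi)^2=c_0(1-8\varepsilon)(T_2-T_1)\log T+o(T\log T).
\end{equation}
With $\mathcal H=(H,T]$ it gives, with an absolute implied constant,
\[
\E\Big(E*\Psi-\sum_{j\in\J}X_j\Big)^2\ll(c_0-c_H)\log T+o(1).
\]

It remains to compare $E$ with $E*\Psi$. Let $\widetilde E=E\mathbf 1_{[T,2T]}$. Since $0\leq\widehat\Psi\leq1$, Plancherel's theorem gives
\[
\int_{\mathbb R}(\widetilde E-\widetilde E*\Psi)^2\leq\int_{\mathbb R}\widetilde E^2-\int_{\mathbb R}(\widetilde E*\Psi)^2.
\]
On $[T+\sqrt T,2T-\sqrt T]$ we have $\widetilde E*\Psi=E*\Psi+O(T^{-A})$. On the two end intervals, $E^2$ and $(E*\Psi)^2$ have integral $o(T\log T)$. Theorem~\ref{th:MM} and \eqref{eq:band} therefore yield $\E(E-E*\Psi)^2\leq(8\varepsilon c_0+o(1))\log T$.
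\end{proof}

\subsection{The spacing problem}\label{sec:spacing}

In this subsection constants depend only on $\alpha$ and $\Lambda$, and $N$ is large. The dual exponent $\alpha^*=\alpha/(\alpha-1)$ also avoids $0,1,2$. Our goal is to bound
\[
\M(N)=1+\sup_{\frac12\leq N'\leq N}N'^{-2}\big(\N_\alpha(N',N'^{-2})+\N_{\alpha^*}(N',N'^{-2})\big).
\]
Put $s(x)=x_1+x_2+x_3+x_4$ and $F(x)=s(x)^{2-\alpha}\Phi(x)$, which is homogeneous of degree $2$. By Corollary~\ref{co:fejer},
\begin{equation}\label{eq:critical}
\#\{x\in\mathbb Z^4:x_i\asymp W\text{ for all }i,\ F(x)\ll1\}\ll\M(CW)W^2.
\end{equation}

Let $\Sigma$ be the smooth surface
\[
\Sigma=\{\theta:s(\theta)=1,\ \Phi(\theta)=0,\ \min\theta_i\geq1/8\Lambda\},
\]
and let $V_\theta=\ker s\cap\ker D\Phi(\theta)$ be its tangent plane. The Hessian $D^2\Phi(\theta)$ is diagonal of signature $(2,2)$. By Euler's relation, $\theta$ is isotropic for it, with orthogonal complement $\mathbb R\theta\oplus V_\theta$. Hence $D^2\Phi(\theta)$ has signature $(1,1)$ on $V_\theta$, and is uniformly nondegenerate there.

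Let $Q_\theta=\frac12D^2F(\theta)$, viewed both as a bilinear and as a quadratic form. Then $Q_\theta(\theta,w)=\frac12D\Phi(\theta)w$, and $Q_\theta=\frac12D^2\Phi(\theta)$ on $V_\theta$. Writing $w=s(w)\theta+w'$, we define a Euclidean norm by
\[
\|w\|_\theta^2=s(w)^2/N^2+|w'|^2+N^2Q_\theta(\theta,w)^2.
\]
Let $P(\theta)$, $\lambda_i$ and $\cov_\theta$ be the quantities of Lemma~\ref{le:basis} for this norm. We record three properties.

\begin{enumerate}
\item[(a)] \emph{The form $Q_\theta$ and its inverse are bounded with respect to $\|\cdot\|_\theta$.} Indeed, if $v$ is the orthogonal projection of $w'$ on $V_\theta$, then
\[
Q_\theta(w)=2s(w)Q_\theta(\theta,w)+Q_\theta(v)+O(\|w\|_\theta^2/N).
\]
\item[(b)] \emph{If $s(w)$ is large and $w'\ll1$, then}
\[
F(w)=Q_\theta(w)+O(1/s(w))=2s(w)Q_\theta(\theta,w)+O(1).
\]
This is Taylor's formula at $\theta$. If also $s(w)\asymp N$, it shows that $F(w)\ll1$ is equivalent to $\|w\|_\theta\ll1$.
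\item[(c)] \emph{If $\theta,\theta_1\in\Sigma$ and $|\theta-\theta_1|\ll1/N$, the two norms are comparable.} This follows from $D\Phi(\theta_1)\theta\ll|\theta-\theta_1|^2$.
\end{enumerate}

Let $\Theta$ be a maximal $1/N$-separated set among the points of $\Sigma$ with $\min\theta_i\geq1/5\Lambda$.

\begin{lemma}\label{le:average}
We have $N^{-2}\sum_{\theta\in\Theta}P(\theta)\ll\int_\Sigma P(\theta)\,d\theta\ll\M(CN)$.
\end{lemma}

\begin{proof}
The first bound follows from (c). For the second, we sum over integer vectors $w$ the area of the set of $\theta$ with $\|w\|_\theta\leq1$. Only $O(1)$ vectors with $s(w)\ll1$ occur. By symmetry, it remains to treat $s(w)\in[W,2W)$ with $C\leq W\leq N$.

If the set is nonempty, then $w_i\asymp W$, and $F(w)\ll1$ by (b). By \eqref{eq:critical} there are $O(\M(CN)W^2)$ such $w$. Put $y=w/s(w)$. The set consists of points $\theta$ within $1/W$ of $y$ at which $D\Phi(\theta)y\ll1/NW$. On $\Sigma$ we have
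\[
D\Phi(\theta)y=\Phi(y)-\tfrac12D^2\Phi(\theta)(y-\theta,y-\theta)+O(|y-\theta|^3),
\]
so this function of $\theta$ has a second directional derivative of size $\gg1$ near $y$. By the sublevel estimate, the area is $\ll W^{-1}(NW)^{-1/2}$. The total for a given $W$ is $\ll\M(CN)(W/N)^{1/2}$, and we sum dyadically.
\end{proof}

The next lemma is where $\alpha\neq2$ is needed. For an interval or segment $I$, we write $3I$ for the concentric one three times as long.

\begin{lemma}\label{le:lines}
There is $c_1>0$ with the following property. Let $s(y)=1$, $\min y_i\geq1/8\Lambda$, $s(v)=0$ and $|v|=1$, and put $g(u)=\Phi(y+uv)$. Let $I\ni0$ be an interval of length at most $c_1$, and $m=\sup_I|g|$. Then:
\begin{enumerate}
\item[(i)] $g^{(r)}\ll m|I|^{-r}$ on $3I$, for $0\leq r\leq3$;
\item[(ii)] for $0<\eta<1$, the set $\{u\in I:|g(u)|\leq\eta m\}$ has measure $\ll\eta^{1/3}|I|$, provided $m>0$;
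\item[(iii)] after exchanging $y_3$ and $y_4$ if necessary, $|y_1-y_3|+|y_2-y_4|\ll m|I|^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_i=v_i/y_i$ and
\[
m_r=y_1^\alpha\beta_1^r+y_2^\alpha\beta_2^r-y_3^\alpha\beta_3^r-y_4^\alpha\beta_4^r,\qquad\mu=\max_{r\leq3}|m_r|.
\]
Then $g(u)=\sum_r\binom\alpha rm_ru^r$. The $m_r$ satisfy a linear recurrence of order $4$ with bounded coefficients, so $m_r\ll C^r\mu$.

Thus $g(|I|z)$ differs from its cubic Taylor polynomial by $O(\mu|I|^4)$ in $C^4[-2,2]$. Since $\binom\alpha r\neq0$ for $r\leq3$, the largest coefficient of this cubic is $\gg\mu|I|^3$. If $c_1$ is small, that coefficient is therefore $\asymp m$. This gives (i), and also $\mu\ll m|I|^{-3}$. Moreover, the range of $z$ splits into $O(1)$ intervals, on each of which some derivative of order at most $3$ is $\gg m$ in absolute value. The sublevel estimate gives (ii).

For (iii) we may suppose that $\mu$ is small. As $\sum y_i\beta_i=0$ and $|v|=1$, we have $\max\beta_i-\min\beta_i\gg1$. The positive measures
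\[
y_1^\alpha\delta_{\beta_1}+y_2^\alpha\delta_{\beta_2},\qquad y_3^\alpha\delta_{\beta_3}+y_4^\alpha\delta_{\beta_4}
\]
have the same mass, mean and variance up to $O(\mu)$. It follows that $|\beta_1-\beta_2|\gg1$ and $|\beta_3-\beta_4|\gg1$.

Let $q(\beta)=(\beta-\beta_3)(\beta-\beta_4)$. Integrating $q(\beta)$ and $\beta q(\beta)$ against the two measures gives $q(\beta_1),q(\beta_2)\ll\mu$. After a possible exchange, $\beta_1-\beta_3\ll\mu$ and $\beta_2-\beta_4\ll\mu$. Comparing the moments of orders $0$ and $1$, we get $y_1^\alpha-y_3^\alpha\ll\mu$ and $y_2^\alpha-y_4^\alpha\ll\mu$.
\end{proof}

We now show that higher precision reduces the count.

\begin{lemma}\label{le:gain}
The number of points counted in Proposition~\ref{pr:spacing} is
\[
\ll\big(\kappa B^4+B^{-1}\M(CN)\big)N^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:critical} we may assume that $B$ is large. For each solution $x$, the point $x/s(x)$ is within $O(N^{-2})$ of $\Sigma$. Assign $x$ to some $\theta\in\Theta$ within $2/N$ of $x/s(x)$. By (b) and $N\geq B^{100}$,
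\begin{equation}\label{eq:local}
\|x\|_\theta\asymp1,\qquad Q_\theta(x)\ll B^{-100}.
\end{equation}
So $O(P(\theta))$ solutions are assigned to $\theta$. Let $b_i$ be a reduced basis for $\|\cdot\|_\theta$, and let $d$ be the number of $i$ with $\lambda_i\leq1/B$. Then
\begin{equation}\label{eq:Pbound}
P(\theta)\ll B^4/(\lambda_1\cdots\lambda_d).
\end{equation}

\emph{Step 1: no short vector.} The function $\theta_1-\theta_3$ has no critical point on $\Sigma$, because the second and fourth components of $\nabla\Phi$ have opposite signs. So \eqref{eq:precise} confines $\theta$ to $O(\kappa N^2)$ points of $\Theta$. Those with $d=0$ contribute $O(\kappa B^4N^2)$.

\emph{Step 2: ordinary solutions.} Suppose $d\geq1$. For $i\leq d$ put $u_i=\lfloor1/B\lambda_i\rfloor b_i$, a vector of norm $\asymp1/B$. Call $x$ \emph{ordinary} if one of the vectors $u=u_i$ or $u=u_i+u_j$ satisfies
\[
|Q_\theta(Bu)|\geq B^{-89}\quad\text{or}\quad|Q_\theta(x,Bu)|\geq B^{-89}.
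\]
Then the polynomial $z\mapsto Q_\theta(x+zBu)$ has a linear or quadratic coefficient of size at least $B^{-89}$. For bounded $z$, it is $O(B^{-100})$ only on a set of measure $O(B^{-11/2})$ consisting of at most two intervals.

Hence the coset $x+\mathbb Zu$ contains $O(1)$ solutions of \eqref{eq:local}, whereas it contains $\gg B$ points of bounded norm. There are thus $O(P(\theta)/B)$ ordinary solutions assigned to $\theta$. By Lemma~\ref{le:average}, their total is $O(\M(CN)N^2/B)$.

\emph{Step 3: reduction to planes.} Let $x$ be a solution that is not ordinary, and let $L$ be the span of $x,b_1,\dots,b_d$. All values of the bilinear form $Q_\theta$ on the vectors $x,Bu_1,\dots,Bu_d$ are $O(B^{-89})$. If $x$ is not in the span of $b_1,\dots,b_d$, its distance from that span is $\gg\lambda_{d+1}>1/B$. In either case,
\begin{equation}\label{eq:isotropic}
Q_\theta(w_1,w_2)\ll B^{-87}\|w_1\|_\theta\|w_2\|_\theta\qquad(w_1,w_2\in L).
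\end{equation}
By (a), this forces $\dim L\leq2$.

If $\dim L=1$, then $x$ is $k$ times an integer vector, with $k\gg B$. By \eqref{eq:critical}, the number of all such solutions is
\[
\ll\sum_{k\gg B}\M(CN)(N/k)^2\ll\M(CN)N^2/B.
\]
If $\dim L=2$, then $d$ is $1$ or $2$, and by \eqref{eq:Pbound}
\begin{equation}\label{eq:dominant}
\cov_\theta(L)\ll\lambda_1\cdots\lambda_d\ll B^4/P(\theta).
\end{equation}
Call $\theta$ \emph{exceptional} if this case occurs, and select one such $x$ and $L$ for it. It remains to bound the sum of $P(\theta)$ over exceptional $\theta$.

\emph{Step 4: the segment attached to an exceptional point.} Put $y=x/s(x)$, and choose $v\in L$ with $s(v)=0$ and $|v|=1$. We have $Q_\theta(x,v)=s(x)Q_\theta(\theta,v)+O(1)$. So \eqref{eq:isotropic} gives $\|v\|_\theta\ll1+B^{-87}\|v\|_\theta$, that is, $\|v\|_\theta\ll1$. Applying (b) and \eqref{eq:isotropic} to $x+s(x)uv$, we obtain
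\begin{equation}\label{eq:flat}
\Phi(y+uv)\ll B^{-87}N^{-2}\qquad(|u|\leq1/N).
\end{equation}

Let $I$ be the maximal open segment of the line $y+\mathbb Rv$ that contains $y$ and on which $|\Phi|<N^{-2}$. Then $|I|\geq2/N$. If $|I|\geq c_1$, Lemma~\ref{le:lines}(iii) would give $|x_1-x_3|+|x_2-x_4|\ll1/N$ after a possible exchange, and $x$ would be trivial. Hence $|I|<c_1$ and $\sup_I|\Phi|=N^{-2}$. Taking $c_1$ small, we may assume that all points of $3I$ have coordinates at least $1/6\Lambda$.

The segment $I$ determines the plane $L=L_I$. Let $D_I$ be its covolume in the standard Euclidean norm. We claim that
\begin{equation}\label{eq:covolume}
\cov_{\theta'}(L_I)\asymp D_I/N\quad\text{whenever $\theta'\in\Sigma$ is within $O(1/N)$ of $3I$.}
\end{equation}
Indeed, let $y'\in3I$ be within $O(1/N)$ of $\theta'$. Lemma~\ref{le:lines}(i) gives
\begin{equation}\label{eq:contact}
\Phi(y')\ll N^{-2},\qquad D\Phi(y')v\ll1/N,\qquad D^2\Phi(y')(v,v)\ll(N|I|)^{-2}.
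\end{equation}
So $Ny'$ and $v$ both have $\|\cdot\|_{\theta'}$-norm $O(1)$. In this norm, $v$ has length at least $1$, and $Ny'$ is at distance at least $1$ from $\mathbb Rv$. They therefore span an area $\asymp1$, while their standard area is $\asymp N$. This proves \eqref{eq:covolume}.

By \eqref{eq:flat} and Lemma~\ref{le:lines}(ii), a given segment $I$ is attached to $O(B^{-29}N|I|)$ exceptional points. Each of them has $P(\theta)\ll B^4N/D_I$, by \eqref{eq:dominant} and \eqref{eq:covolume}. Let $\mathcal T_I$ be the set of points of $\Sigma$ within $1/N$ of $I$. Its area is $\gg|I|/N$. Summing over the distinct segments, we get
\begin{equation}\label{eq:tubes}
\sum_{\theta\text{ exceptional}}P(\theta)\ll B^{-25}N^2\int_\Sigma\sum_{I:\,\theta'\in\mathcal T_I}\frac N{D_I}\,d\theta'.
\end{equation}

\emph{Step 5: the tubes have small overlap.} Fix $\theta'$ and $D>0$, and consider the segments with $\theta'\in\mathcal T_I$ and $D\leq D_I<2D$. We show that there are $O(B^{24})$ of them.

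By \eqref{eq:contact}, the direction of each is within $O((N|I|)^{-2}+1/N)$ of one of the two isotropic lines of $D^2\Phi(\theta')$ in $V_{\theta'}$. Fix one of these lines. Among the corresponding segments let $I_0$ be the shortest, and let $\theta_0$ be an exceptional point to which $I_0$ is attached.

Any other of these segments $I$ passes within $2/N$ of $I_0$, at an angle $\ll(N|I_0|)^{-2}+1/N$. Over a distance $|I_0|$, the two lines therefore stay within $O(1/N)$ of each other. As $|I_0|\leq|I|$, the point $\theta_0$ is within $O(1/N)$ of $3I$. By \eqref{eq:covolume} and \eqref{eq:dominant},
\[
\cov_{\theta_0}(L_I)\asymp D/N\asymp\cov_{\theta_0}(L_{I_0})\ll B^4/P(\theta_0).
\]
Lemma~\ref{le:basis}(iii) leaves $O(B^{24})$ possibilities for $L_I$. Each plane gives $O(1)$ segments near $\theta'$, since distinct segments on one line are disjoint and have length at least $2/N$. This proves the assertion.

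Finally, \eqref{eq:covolume} and Lemma~\ref{le:basis}(ii) show that $N/D_I\ll P(\theta')$ whenever $\theta'\in\mathcal T_I$. Summing over dyadic $D$, the integrand in \eqref{eq:tubes} is $O(B^{24}P(\theta'))$. By Lemma~\ref{le:average}, the right side of \eqref{eq:tubes} is $O(\M(CN)N^2/B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spacing} and Proposition~\ref{pr:spacing}]
By Corollary~\ref{co:fejer} and Lemma~\ref{le:gain}, it suffices to show that $\M$ is bounded. Let $K$ be a large constant, let $N$ be large in terms of $K$, and put $X=N^2/K$. Take a smooth $w\geq0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. By Lemma~\ref{le:fejer},
\[
\N_\alpha(N,N^{-2})\ll\frac1X\int_0^X|S(t)|^4dt,\qquad S(t)=\sum_nw(n/N)e\big(t(n/N)^\alpha\big).
\]
For $t\leq cN$ with $c$ small, Poisson summation gives $S(t)\ll N(1+t)^{-2}$. This range contributes $O(KN^2)$.

Now let $cN\leq Y\leq X$, and put $t=Yz$ with $1\leq z\leq2$, and $W=Y/N$. Poisson summation and Lemma~\ref{le:phase} give
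\[
S(t)=\frac N{\sqrt t}\sum_{m\asymp W}w^*\Big(\frac m{Wz}\Big)e\Big(c_\alpha Yz^{1-\alpha^*}(m/W)^{\alpha^*}\Big)+O(1),
\]
where $c_\alpha\neq0$ and $w^*$ is a fixed smooth function of compact support in $(0,\infty)$. Separate the variables in $w^*$ by Mellin inversion, and take $z^{1-\alpha^*}$ as the new variable. Lemma~\ref{le:fejer} and Corollary~\ref{co:fejer} yield
\[
\frac1Y\int_Y^{2Y}|S(t)|^4dt\ll\frac{N^2}{W^2}\max_{W'\asymp W}\N_{\alpha^*}(W',1/Y)+1.
\]

Here $W\leq N/K$ and $1/Y\leq1/KW^2$. Apply Lemma~\ref{le:gain} to $\alpha^*$, with $\Lambda=2$, $\kappa=1$ and $B=(K/C)^{1/100}$. If $W'<B^{100}$, use the trivial bound instead. Including the trivial solutions, we get
\[
W^{-2}\N_{\alpha^*}(W',1/Y)\leq C_K+C\,\M(N)/B,
\]
where $C$ does not depend on $K$.

Now sum over dyadic $Y$ with the weights $Y/X$, and repeat the argument with $\alpha$ and $\alpha^*$ exchanged. Since $\M$ is nondecreasing, we arrive at
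\[
\M(N)\leq C_K+C\,\M(N)/B.
\]
Choose $K$ so that $B\geq2C$. As $\M(N)$ is finite, it is at most $2C_K$.
\end{proof}

\subsection{The moments of $X_j$}\label{sec:moments}

We first put the two ranges in a common form, using the shorter expansion in each. Let $M=2^j$ and $R=\min(M,T/M^2)$, so that $T^\varepsilon\leq R\leq T^{1/3-\varepsilon}$.

\begin{lemma}\label{le:form}
For $j\in\J$ and $t\asymp T$ we can write
\[
X_j(t)=\Re\sum_{m\asymp R}b_m(t)e^{i\tau(t)\omega_m}+O(T^{-1/2}),\qquad\omega_m=(m/R)^\alpha+\varrho(m).
\]
Here $b_m^{(r)}\ll R^{-1/2}T^{-r}$ for $r\geq0$, and $\varrho\ll R^{-2}$, $\varrho'\ll R^{-3}$. In range (I) we have $\alpha=-1$, the $b_m$ are constant, and $\tau(t)$ is a constant multiple of $t/M$. In range (II) we have $\alpha=\frac12$, $\varrho=0$ and $\tau(t)=\sqrt{8\pi Rt}$. In both cases $\tau'\asymp1/M$ and $T/M\geq T^{3\varepsilon}R^2$.
\end{lemma}

\begin{proof}
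In range (I), put $q=2\cdot H!$ and $m=qn/h+q/2$ in \eqref{eq:pieces}. This is an integer, each value arises $O(1)$ times, and
\[
\xi=\log\frac{m+q/2}{m-q/2}=\frac qm+O(m^{-3}).
\]
Take $\tau=qt/M$ and $\omega_m=M\xi/q$. In range (II), use Lemma~\ref{le:dual}. Since $k^3\ll T$, the difference $f_k(t)-\sqrt{8\pi kt}$ has $r$-th derivative $O(T^{-r})$, and it can be absorbed into $b_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:moments}]
We majorize the range of integration by a smooth weight supported on $t\asymp T$. Put $\Delta=\omega_{m_1}+\omega_{m_2}-\omega_{m_3}-\omega_{m_4}$. By Lemma~\ref{le:phase}, the integral of $e^{i\tau(t)\Delta}$ against an amplitude with derivatives $O(T^{-r})$ is $O(T^{-A})$ unless
\begin{equation}\label{eq:resonance}
|\Delta|\leq T^{-\varepsilon}R^{-2}.
\end{equation}
This condition implies $\Phi(m_1,\dots,m_4)\ll R^{\alpha-2}$. By Theorem~\ref{th:spacing} and Corollary~\ref{co:fejer}, it has $O(R^2)$ solutions. Expanding the fourth power gives $\|X_j\|_4\ll1$.

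Now put $U=\ell/M$, so that $\log T\leq U\leq T^{\varepsilon/2}$. If $|i-j|\geq3$, all frequencies of $X_iX_j$ exceed $1/\ell$ in absolute value, so $\mathcal A_\ell(X_iX_j)=0=v_{ij}$.

If $|i-j|\leq2$, then $X_i$ has an expansion as in Lemma~\ref{le:form} with the same $\tau$ and $\omega_m$, and with coefficients $\widetilde b_m$, say. Multiply the two expansions and apply $\mathcal A_\ell$. Replace the coefficients by their values at $t$, and $\tau(t+\ell u)$ by $\tau(t)+\ell u\tau'(t)$. In range (I) this makes no error. In range (II) the total error is $\ll R\ell^2/TM=U^2/M$. The terms with $\omega_m+\omega_{m'}$ are annihilated, and we are left with
\begin{align}
\mathcal A_\ell(X_iX_j)(t)={}&\frac12\Re\sum_{m,m'}\widetilde b_m(t)\overline{b_{m'}(t)}\,\widehat\psi\big(\ell\tau'(t)(\omega_m-\omega_{m'})\big)e^{i\tau(t)(\omega_m-\omega_{m'})}\notag\\
&+O(T^{-1/4}).\label{eq:localmean}
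\end{align}
Only $|m-m'|\ll R/U$ occur, and the amplitudes have $r$-th derivative $O(R^{-1}T^{-r})$.

The mean square of the part with $m\neq m'$ is therefore $\ll R^{-2}\N+T^{-A}$, where $\N$ counts the solutions of \eqref{eq:resonance} with
\[
0<|m_1-m_3|\ll R/U,\qquad0<|m_2-m_4|\ll R/U.
\]
For these, the terms $\varrho$ contribute $O(R^{-2}/U)$ to $\Delta$. Hence $\Phi(m_1,\dots,m_4)\ll R^{\alpha-2}/U$. The trivial solutions among them have $m_1=m_4$ and $m_2=m_3$, and they number $O(R^2/U)$. To the others we apply Proposition~\ref{pr:spacing} with $\kappa\asymp1/U$ and $B=U^{1/200}$. We obtain $\N\ll R^2U^{-1/200}=o(R^2)$.

It remains to evaluate the part of \eqref{eq:localmean} with $m=m'$. In range (II) it is the sum \eqref{eq:diagonal} with $\mathcal H=[1,H]$, so it equals $v_{ij}+o(1)$. In range (I) it is a constant. Averaging \eqref{eq:localmean} over $[T,2T]$ and using \eqref{eq:adjoint} with $Z=\mathbf 1_{[T,2T]}$, we see that this constant is $\E X_iX_j+o(1)$. By Proposition~\ref{pr:pieces}, it is $v_{ij}+o(1)$ as well.
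\end{proof}

\section{Further considerations}\label{sec:further}

\textbf{The need for a sharp count.} Suppose we knew only that $\|X_j\|_4^4\ll\log T$. Then each piece could have size $\sqrt{\log T}$ on a set of relative measure $1/\log T$. Such values would carry a positive share of the variance and could add a Poisson component to the limit. So no bound with the loss $N^\varepsilon$, or even $\log N$, can replace Theorem~\ref{th:spacing} in our argument.

\medskip
\textbf{The exponent $2$.} The duality step alone does not distinguish $\alpha=2$ from other exponents. The distinction enters through Lemma~\ref{le:lines}. A quadric of signature $(2,2)$ is covered by lines, and the rational ones produce the extra logarithm. For every other admissible $\alpha$, third-order contact forces a line to be nearly trivial.

\medskip
\textbf{What is not proved.} Theorem~\ref{th:main} is qualitative: we give no rate of convergence, and no asymptotics for moments beyond the second. The proof uses the equal spread of the variance over many scales, which is special to $\sigma=\frac14$ and $\sigma=\frac34$. It does not improve any pointwise bound for $E_\sigma(T)$, and it says nothing about the conjecture $E_{1/2}(T)\ll T^{1/4+\varepsilon}$.

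\end{document}
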